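\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Khintchine and Lyapunov spectra]{On the Khintchine and Lyapunov spectra of continued fractions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11K55, 28A78, 28A80}
\keywords{Continued fraction, contraction principle, Hausdorff dimension}

\begin{abstract}
Let $E_\xi$ be the set of continued fractions $[a_1,a_2,\dots]$ for which $\frac1n\sum_{j\le n}\log a_j\to\xi$. Fan, Liao, Wang and Wu computed the Hausdorff dimension of $E_\xi$ and described its graph, which is neither convex nor concave. We give a short, self-contained proof of their theorem, including the analyticity and strict convexity of the pressure in each variable. One application of the contraction principle replaces the thermodynamic formalism of infinite systems. No spectral theory and no ergodic theorem are used. The same argument gives the Lyapunov spectrum.
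\end{abstract}

\maketitle

\section{Introduction and Statements}

Let $T(x)=1/x \pmod 1$ be the Gauss transformation. An irrational $x\in(0,1)$ has the continued fraction expansion $x=[a_1,a_2,\dots]$, where $a_n=a_n(x)=\lfloor 1/T^{n-1}x\rfloor$. Rational numbers do not affect the Hausdorff dimension $\dim$ and are discarded throughout. The \emph{Khintchine exponent} and the \emph{Lyapunov exponent} are the limits
\[
\gamma(x)=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\log a_j(x),\qquad
\lambda(x)=\lim_{n\to\infty}\frac1n\log|(T^n)'(x)|,
\]
when these exist. Khintchine and L\'evy found that their Lebesgue-typical values are
\[
\xi_0=\int\log a_1\,d\mu_G,\qquad \lambda_0=\int\log|T'|\,d\mu_G,
\qquad\text{where } d\mu_G=\frac{dx}{(1+x)\log2}.
\]
The other values are measured by the dimensions of the level sets
\[
E_\xi=\{x:\gamma(x)=\xi\},\qquad F_\beta=\{x:\lambda(x)=\beta\}.
\]
The sets $F_\beta$ were studied by M. Pollicott and H. Weiss \cite{PW}, and by M. Kesseb\"ohmer and B. Stratmann \cite{KS}. A.-H. Fan, L.-M. Liao, B.-W. Wang and J. Wu \cite{FLWW} described both spectra completely.

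To state their results, put $D=\{(t,q)\in\mathbb R^2:2t-q>1\}$ and define the \emph{pressure} on $D$ by
\begin{equation}\label{defP}
P(t,q)=\lim_{n\to\infty}\frac1n\log\sum_{a_1,\dots,a_n\ge1}\ \sup_{y\in[0,1]}\ \prod_{j=1}^n a_j^q\,[a_j,\dots,a_n+y]^{2t}.
\end{equation}
Subscripts on $P$ denote partial derivatives. We shall see that $P$ exists and is analytic on $D$ (Proposition \ref{measure}). We shall also see that for $\xi>0$ the system
\begin{equation}\label{system}
P(t,q)=q\xi,\qquad P_q(t,q)=\xi
\end{equation}
has exactly one solution $(t(\xi),q(\xi))$ in $D$, which is analytic in $\xi$ and satisfies $0<t(\xi)\le1$ (Proposition \ref{solution}). For $\xi=0$ the system has no solution, and $t(0)$ means $t(0+)=0$.

The following is the main theorem of \cite{FLWW} (Theorem 1.2 there).

\begin{thm}\label{main}
For every $\xi\ge0$ we have $\dim E_\xi=t(\xi)$. Moreover:
\begin{enumerate}
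\item $t(\xi_0)=1$ and $t(+\infty)=1/2$;
\item $t'>0$ on $(0,\xi_0)$, $t'(\xi_0)=0$, and $t'<0$ on $(\xi_0,\infty)$;
\item $t'(0+)=+\infty$ and $t'(+\infty)=0$;
\item $t''(\xi_0)<0$, and $t''(\xi_1)>0$ for some $\xi_1>\xi_0$. In particular, $t$ is neither convex nor concave.
\end{enumerate}
\end{thm}

For its companion (Theorem 1.3 there), let $\gamma_0=2\log\frac{1+\sqrt5}2$ and $P(s)=P(s,0)$. For $\beta>\gamma_0$, let $\tilde t(\beta)$ be the first coordinate of the unique solution $(\tilde t,q)$ of
\begin{equation}\label{system2}
P(\tilde t-q)=q\beta,\qquad -P'(\tilde t-q)=\beta,\qquad \tilde t-q>1/2.
\end{equation}
Again $\tilde t(\gamma_0)$ means $\tilde t(\gamma_0+)=0$.

\begin{thm}\label{lyap}
For every $\beta\ge\gamma_0$ we have $\dim F_\beta=\tilde t(\beta)$. The function $\tilde t$ is analytic on $(\gamma_0,\infty)$ and has properties \textup{(1)--(4)}, with $\lambda_0$ in place of $\xi_0$ and $\gamma_0$ in place of the endpoint $0$.
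\end{thm}

The proof in \cite{FLWW} takes the invariant Gibbs measures, and the analyticity, derivatives and strict convexity of $P$, from the Ruelle operator theory of P. Hanus, R. D. Mauldin and M. Urba\'nski \cite{HMU} and D. Mayer \cite{Ma}. It then applies the ergodic theorem. Later, G. Iommi and T. Jordan \cite{IJ}, and A.-H. Fan, T. Jordan, L. Liao and M. Rams \cite{FJLR}, expressed much more general Birkhoff spectra as suprema over invariant measures. To pass from such a formula to the regularity of the spectrum, \cite{IJ} again uses the thermodynamic formalism of countable shifts.

Here that theory is replaced by three short arguments.
\begin{itemize}
\item The logarithm of the Ruelle operator is a contraction modulo constants, for an explicit norm. This gives the analyticity of $P$, and measures defined by a telescoping product.
\item Differentiating the fixed point equation twice and evaluating at a minimum gives strict convexity.
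\item Comparing the measures at two nearby parameters gives the law of large numbers.
\end{itemize}
Apart from calculus, basic measure theory and the usual identities for continuants, we use only the contraction principle and the analytic implicit function theorem \cite[\S15]{De}. The latter reads as follows. Let $X$ be a Banach space and let $G$ be an analytic map from an open subset of $\mathbb R^k\times X$ to $X$. Near a zero of $G$ at which the partial derivative along $X$ is invertible, the zeros of $G$ form the graph of an analytic map from an open subset of $\mathbb R^k$ to $X$.

The individual devices have precedents. Positive eigenfunctions were obtained by contraction by G. Birkhoff \cite{Bir}, and their dependence on parameters is studied with implicit function theorems in \cite{GKLM,Se}. Inequality \eqref{DF} is of the type introduced by W. Doeblin and R. Fortet \cite{DF}. Merging it with a minorization to get a contracted norm is the trick of M. Hairer and J. Mattingly \cite{HM}, applied here to a nonlinear map. For Lebesgue measure, our product is the Brod\'en--Borel--L\'evy formula (see \cite{IK}). Lemma \ref{dimension} is a version of Billingsley's lemma \cite{Bi}, and Lemma \ref{lln} is the usual Chernoff argument. The way of solving \eqref{system}, and the formula for $t'$, come from \cite{FLWW}. The fast spectra of \cite{FLWW} are a separate matter and are not discussed here.

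Section 2 contains the facts on cylinders and dimension. Section 3 constructs the measures and studies the pressure. Theorem \ref{main} is proved in Section 4, and Theorem \ref{lyap} in Section 5.

\section{Preliminary}

\subsection{Elementary properties of continued fractions}
Given digits $a_1,a_2,\dots$, put $K_{-1}=0$, $K_0=1$ and
\[
K_n=a_nK_{n-1}+K_{n-2},\qquad r_n=K_{n-1}/K_n\in[0,1],\qquad A_n=a_1\cdots a_n.
\]
Then $r_0=0$ and
\begin{equation}\label{rn}
r_n=\frac1{a_n+r_{n-1}},\qquad r_1\cdots r_n=\frac1{K_n},\qquad A_n\le K_n\le2^nA_n.
\end{equation}
The \emph{cylinder} $I_n=I_n(a_1,\dots,a_n)$ is the interval of points whose expansion begins with $a_1,\dots,a_n$. We write $I_n(x)$ for the cylinder of order $n$ containing $x$, and $I_0=(0,1)$. Two cylinders are nested or disjoint. We recall the classical identities (see \cite[Chapter 1]{IK})
\begin{equation}\label{length}
|I_n|=\frac1{K_n^2(1+r_n)},\qquad \prod_{j=1}^n[a_j,\dots,a_n+y]=\frac1{K_n(1+yr_n)}.
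\end{equation}
The first gives
\begin{equation}\label{ratio}
\frac1{(a_{n+1}+2)^2}\le\frac{|I_{n+1}|}{|I_n|}=\frac{1+r_n}{(a_{n+1}+r_n)(a_{n+1}+r_n+1)}\le\frac12 .
\end{equation}
In particular $|I_n|\le2^{-n}$ and $K_n^2\ge2^{n-1}$. The second shows that \eqref{defP} is equivalent to
\begin{equation}\label{Z}
P(t,q)=\lim_{n\to\infty}\frac1n\log\sum_{a_1,\dots,a_n}A_n^qK_n^{-2t}.
\end{equation}

\subsection{Cylinders and dimension}
From now on, terms $o(n)$ may depend on $x$.

\begin{lem}\label{dimension}
Let $\mu$ be a Borel probability measure, $E$ a Borel set and $t\ge0$.
\begin{enumerate}
\item[(a)] If $\mu(I_n(x))\ge|I_n(x)|^te^{o(n)}$ for every $x\in E$, then $\dim E\le t$.
\item[(b)] If $\mu(E)>0$ and $\mu(I_n(x))\le|I_{n+1}(x)|^te^{o(n)}$ for every $x\in E$, then $\dim E\ge t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $s>t$ and $m\ge1$. Since $|I_n|\le2^{-n}$, the cylinders $I$ of order at least $m$ with $|I|^s\le\mu(I)$ cover $E$. The maximal ones are disjoint, so they form a $2^{-m}$-cover with $\sum|I|^s\le1$. Hence $\dim E\le s$.

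(b) Let $0<s<t$. As $C\to\infty$, the sets
\[
G=\{x\in E:\mu(I_n(x))\le C|I_{n+1}(x)|^s\text{ for all }n\ge0\}
\]
increase to $E$. Fix $C$ with $\mu(G)>0$. Let $U$ be an interval with $0<|U|\le1$. To each $x\in G\cap U$ assign the cylinder $I_n(x)$ for which $|I_{n+1}(x)|<|U|\le|I_n(x)|$. Its measure is at most $C|U|^s$. The maximal assigned cylinders are disjoint, meet $U$ and are at least as long as $U$, so there are at most three. Thus $\mu(G\cap U)\le3C|U|^s$. Every cover of $G$ by such intervals therefore has $\sum|U|^s\ge\mu(G)/(3C)$, and $\dim E\ge s$.
\end{proof}

\section{The Ruelle operator and the pressure}

\subsection{A contraction}
For $a\ge1$ and $r\in[0,1]$ let $y_a(r)=1/(a+r)$. For real $u\in C^1[0,1]$ put
\[
\|u\|=\max_{0\le r\le1}(1+r)|u'(r)|,\qquad \osc u=\max u-\min u.
\]
Both seminorms ignore additive constants, and $X=\{u\in C^1[0,1]:u(0)=0\}$ is a Banach space under $\|\cdot\|$. We have
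\begin{equation}\label{basic}
\osc u\le\|u\|,\qquad\|\log y_a\|\le1,\qquad\|u\circ y_a\|\le\frac{\|u\|}{a+1}.
\end{equation}
The last inequality holds because $\frac{(1+r)|y_a'(r)|}{1+y_a(r)}=\frac{1+r}{(a+r)(a+r+1)}$.

For $(t,q)\in D$ and $g\in X$ define the following functions on $[0,1]$:
\[
f_a=q\log a+2t\log y_a+g\circ y_a,\qquad
\Lambda(g)=\log\sum_{a\ge1}e^{f_a},\qquad p_a=e^{f_a-\Lambda(g)}.
\]
Thus $p_a>0$ and $\sum_ap_a=1$.

The map $(t,q,g)\mapsto\Lambda(g)$ from $D\times X$ to $C^1[0,1]$ is analytic. Indeed, $\Lambda(g)=\log\mathcal L(e^g)$, where $\mathcal Lh=\sum_aa^qy_a^{2t}\,h\circ y_a$ is the Ruelle operator. The $a$-th summand is an operator on $C^1[0,1]$ which is entire in $(t,q)\in\mathbb C^2$ and has norm $O(a^{\operatorname{Re}(q-2t)})$, locally uniformly. So $\mathcal L$ is holomorphic for $\operatorname{Re}(2t-q)>1$. Finally, in the Banach algebra $C^1[0,1]$ the exponential is analytic everywhere, and the logarithm is analytic near each positive function.

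\begin{pro}\label{fixed}
For each $(t,q)\in D$ there is exactly one pair $(g,c)\in X\times\mathbb R$ such that $\Lambda(g)=g+c$. It depends analytically on $(t,q)$.
\end{pro}

\begin{proof}
We seek the fixed points of $\Phi(g)=\Lambda(g)-\Lambda(g)(0)$ in $X$. Since $\Lambda(g)'=\sum p_af_a'$, \eqref{basic} gives
\[
\|\Phi(g)\|\le\sup_a\|f_a\|\le2|t|+\tfrac12\|g\|.
\]
Put $R=4|t|+1$. The ball $B=\{g\in X:\|g\|\le R\}$ is then mapped into itself and contains every fixed point. On $B$ we have $\|f_a\|\le R$.

The derivative of $\Lambda$ at $g\in B$ is the averaging operator $Mu=\sum_ap_a\,u\circ y_a$. From $p_a'=p_a(f_a'-\sum_bp_bf_b')$ we get
\[
(Mu)'=\sum_ap_a\,(u\circ y_a)'+\sum_ap_af_a'\,(u\circ y_a-Mu),
\]
and therefore
\begin{equation}\label{DF}
\|Mu\|\le\tfrac12\|u\|+R\osc u.
\end{equation}

Now fix one digit $N\ge8R$. Uniformly in $a$, $r$ and $g\in B$, the number $e^{f_a(r)}$ is within a constant factor of $a^{q-2t}$. So there is $\delta\in(0,1)$ with $p_N\ge\delta$ for all $g\in B$. The function $Mu-\delta\,u\circ y_N$ takes its values between $(1-\delta)\min u$ and $(1-\delta)\max u$. By \eqref{basic},
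\begin{equation}\label{Doeblin}
\osc Mu\le(1-\delta)\osc u+\frac{\delta}{8R}\|u\|.
\end{equation}

For the equivalent norm $\|u\|_*=\delta\|u\|+2R\osc u$ on $X$, inequalities \eqref{DF} and \eqref{Doeblin} add up to
\[
\|Mu\|_*\le\tfrac34\,\delta\|u\|+\bigl(1-\tfrac\delta2\bigr)2R\osc u\le\kappa\|u\|_*,
\qquad\kappa=\max\bigl\{\tfrac34,1-\tfrac\delta2\bigr\}<1.
\]
So the derivative $d\Phi$ has norm at most $\kappa$ throughout the convex set $B$. Hence $\Phi$ contracts $B$ and has a unique fixed point. At this point $\mathrm{Id}-d\Phi$ is invertible. The implicit function theorem and uniqueness give the analyticity of $g$, and hence of $c=\Lambda(g)(0)$.
\end{proof}

From now on $g=g_{t,q}$ is this fixed point. The corresponding weights satisfy
\begin{equation}\label{logp}
\log p_a=q\log a+2t\log y_a+g\circ y_a-g-c.
\end{equation}

\subsection{The measures $\mu_{t,q}$}
Draw the digits successively, choosing $a_n=a$ with probability $p_a(r_{n-1})$. Let $\mu_{t,q}$ be the law of the resulting number $[a_1,a_2,\dots]$.

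\begin{pro}\label{measure}
The limit $P(t,q)$ exists and equals $c$, so it is analytic on $D$. For every cylinder,
\begin{equation}\label{gibbs}
\mu_{t,q}(I_n)=A_n^q\,K_n^{-2t}\,e^{-nP(t,q)+g(r_n)}.
\end{equation}
\end{pro}

\begin{proof}
Since $y_{a_j}(r_{j-1})=r_j$, formulas \eqref{logp} and \eqref{rn} give
\[
\mu_{t,q}(I_n)=\prod_{j=1}^np_{a_j}(r_{j-1})=A_n^qK_n^{-2t}e^{-nc+g(r_n)}.
\]
For each $n$ these numbers sum to $1$, and $g$ is bounded. So the limit \eqref{Z} exists and is $c$.
\end{proof}

\begin{lem}\label{lln}
For $\mu_{t,q}$-almost every $x$,
\[
\frac1n\log A_n\to P_q(t,q),\qquad\frac2n\log K_n\to-P_t(t,q).
\]
\end{lem}

\begin{proof}
For small $\varepsilon\ne0$, the function $\rho_n(x)=\mu_{t,q+\varepsilon}(I_n(x))/\mu_{t,q}(I_n(x))$ has $\mu_{t,q}$-integral $1$. Hence $\sum n^{-2}\rho_n<\infty$ almost everywhere. By \eqref{gibbs}, it follows that almost everywhere
\[
\limsup_{n\to\infty}\frac{\varepsilon}{n}\log A_n\le P(t,q+\varepsilon)-P(t,q).
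\]
Take $\varepsilon=\pm1/k$ and let $k\to\infty$ to obtain the first limit. Varying $t$ instead of $q$ gives the second.
\end{proof}

\subsection{Further properties of $P(t,q)$}
Let $\zeta$ denote the Riemann zeta function.

\begin{pro}\label{pressure}
The following hold on $D$.
\begin{enumerate}
\item[(i)] $P_{qq}>0$, $P_{tt}>0$ and $P_q>0$.
\item[(ii)] $2P_q\le-P_t\le2P_q+\log4$, and $|P(t,q)-\log\zeta(2t-q)|\le|t|\log4$.
\item[(iii)] For each $t>0$ there is $q$ with $P(t,q)<0$.
\item[(iv)] $P(1,0)=0$, $P_q(1,0)=\xi_0$ and $P_t(1,0)=-\lambda_0$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Let dots denote derivatives in $q$. Differentiate $\sum_ap_a(r)=1$ twice, using \eqref{logp}. This may be done termwise, since the differentiated terms are locally uniformly $O(a^{q-2t}\log^2(2a))$. We obtain
\[
P_{qq}=\sum_ap_a\bigl(\log a+\dot g\circ y_a-\dot g-P_q\bigr)^2+\sum_ap_a\bigl(\ddot g\circ y_a-\ddot g\bigr).
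\]
Evaluate this at a point $r$ where $\ddot g$ is minimal. The second sum is nonnegative there. The first is positive, because $\dot g$ is bounded and $\log a$ is not. So $P_{qq}>0$. The same argument in $t$, with $2\log y_a$ in place of $\log a$, gives $P_{tt}>0$. By \eqref{Z} we have $P_q\ge0$. Since $P_q$ increases strictly in $q$ on $(-\infty,2t-1)$, it is positive.

(ii) Let $\varepsilon>0$. Passing from $(t,q)$ to $(t+\varepsilon,q+2\varepsilon)$ multiplies each term in \eqref{Z} by $(A_n/K_n)^{2\varepsilon}\in[4^{-n\varepsilon},1]$. Thus $-\log4\le P_t+2P_q\le0$, which is the first assertion. For the second, integrate this from $(0,q-2t)$ to $(t,q)$, noting that $P(0,q-2t)=\log\zeta(2t-q)$.

(iii) For $q<-1$, the bound $K_n^2\ge2^{n-1}$ gives $P(t,q)\le\log\zeta(-q)-t\log2$. Let $q\to-\infty$.

(iv) The identity $\sum_a\frac1{(a+r)(a+r+1)}=\frac1{1+r}$ says that $e^{g_{1,0}(r)}=1/(1+r)$ and $P(1,0)=0$. Next integrate $\sum_ae^{f_a}=e^{P+g}$ over $[0,1]$, substituting $y=y_a(r)$ in the $a$-th term:
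\[
\int_0^1a_1(y)^q\,y^{2t-2}e^{g(y)}\,dy=e^{P(t,q)}\int_0^1e^{g(y)}\,dy.
\]
Near $(1,0)$, the integrands and their first derivatives in $(t,q)$ are $O(y^{-1/2})$, so we may differentiate under the integral. At $(1,0)$ the terms containing derivatives of $g$ cancel. What remains is $P_q=\int\log a_1\,d\mu_G=\xi_0$ and $P_t=\int2\log y\,d\mu_G(y)=-\lambda_0$.
\end{proof}

\subsection{The functions $t(\xi)$ and $q(\xi)$}

\begin{pro}\label{solution}
For $\xi>0$, the system \eqref{system} has a unique solution $(t(\xi),q(\xi))$ in $D$. It is analytic in $\xi$, and $0<t(\xi)\le1$. Furthermore, for $(t,q)\in D$,
\begin{equation}\label{test}
P(t,q)<q\xi\quad\Longrightarrow\quad t(\xi)<t.
\end{equation}
\end{pro}

\begin{proof}
Fix $t\in\mathbb R$. By Proposition \ref{pressure} (i) and (ii), the function $q\mapsto P(t,q)-q\xi$ has positive second derivative and tends to $+\infty$ at both ends of $(-\infty,2t-1)$. So it has a unique critical point, which is analytic in $(t,\xi)$ by the implicit function theorem. The value at this point,
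\[
W(t,\xi)=\min_{q<2t-1}\bigl(P(t,q)-q\xi\bigr),
\]
is analytic too. The solutions of \eqref{system} correspond to the zeros of $W(\cdot,\xi)$.

At the critical point we have $\partial W/\partial t=P_t<0$. Also $W(0,\xi)>0$, since $\log\zeta(-q)-q\xi>0$ for $q<-1$, while $W(1,\xi)\le P(1,0)=0$. Hence $W(\cdot,\xi)$ has exactly one zero, which lies in $(0,1]$ and is analytic in $\xi$. Finally, the hypothesis of \eqref{test} gives $W(t,\xi)<0$, so that $t>t(\xi)$.
\end{proof}

\section{Khintchine spectrum}

\subsection{Proof of the dimension formula}
Let $\xi>0$, $(t,q)=(t(\xi),q(\xi))$ and $\mu=\mu_{t,q}$. Since $P_q=\xi$, Lemma \ref{lln} gives $\mu(E_\xi)=1$. At every $x\in E_\xi$ we have $\log A_n=n\xi+o(n)$, and hence $\log a_{n+1}=o(n)$. Since $P=q\xi$, formulas \eqref{gibbs}, \eqref{length} and \eqref{ratio} give
\[
\mu(I_n(x))=|I_n(x)|^te^{o(n)}=|I_{n+1}(x)|^te^{o(n)}.
\]
By Lemma \ref{dimension}, $\dim E_\xi=t(\xi)$.

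For the endpoint, take any $t>0$ and choose $q$ with $P(t,q)<0$, by Proposition \ref{pressure} (iii). On $E_0$, formula \eqref{gibbs} gives $\mu_{t,q}(I_n(x))\ge|I_n(x)|^te^{o(n)}$, so $\dim E_0\le t$. Also $t(\xi)<t$ for all small $\xi>0$, by \eqref{test}. Hence $\dim E_0=0=t(0+)$.

\subsection{Proof of Theorem \ref{main} (1) and (2)}
In the rest of this section, derivatives of $P$ written without arguments are taken at $(t(\xi),q(\xi))$. Differentiating \eqref{system} in $\xi$ gives
\begin{equation}\label{derivative}
t'(\xi)=\frac{q(\xi)}{P_t},\qquad P_{tq}\,t'(\xi)+P_{qq}\,q'(\xi)=1.
\end{equation}
By Proposition \ref{pressure} (iv), $(t(\xi_0),q(\xi_0))=(1,0)$. Conversely, suppose $q(\xi)=0$. Then $P(t(\xi),0)=0$, so $t(\xi)=1$ because $P$ decreases strictly in $t$, and $\xi=P_q(1,0)=\xi_0$. Thus $\xi_0$ is the only zero of $t'$. At this point \eqref{derivative} yields
\begin{equation}\label{second}
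t''(\xi_0)=\frac{q'(\xi_0)}{P_t}=\frac1{P_tP_{qq}}<0.
\end{equation}
So $t'$ changes sign from positive to negative at $\xi_0$, which proves (2).

For $\xi>\xi_0$, assertion (2) and \eqref{derivative} give
\begin{equation}\label{qrange}
0<q(\xi)<2t(\xi)-1\le1,
\end{equation}
so $t(\xi)>1/2$. Given $t>1/2$, fix $q\in(0,2t-1)$. Then \eqref{test} gives $t(\xi)<t$ for all large $\xi$. This proves (1).

\subsection{Proof of Theorem \ref{main} (3) and (4)}
By \eqref{derivative} and Proposition \ref{pressure} (ii),
\[
\frac{|q(\xi)|}{2\xi+\log4}\le|t'(\xi)|\le\frac{|q(\xi)|}{2\xi}.
\]
The upper bound and \eqref{qrange} give $t'(+\infty)=0$. Next let $m\ge2$. If $\xi$ is smaller than the positive number $\min_{0\le t\le1}P_q(t,-m)$, then $q(\xi)<-m$, because $P_q$ increases in $q$. Thus $q(0+)=-\infty$, and the lower bound and (2) give $t'(0+)=+\infty$. This proves (3).

The first part of (4) is \eqref{second}. On $(\xi_0,\infty)$ the function $t'$ is negative and tends to $0$ at infinity, so its derivative is positive somewhere. Theorem \ref{main} is proved. \qed

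\section{Lyapunov spectrum}

One more estimate is needed, to identify the left endpoint.

\begin{lem}\label{endpoint}
We have $P(s)+s\gamma_0\ge0$ for $s>1/2$, and $P(s)+s\gamma_0\to0$ as $s\to\infty$.
\end{lem}

\begin{proof}
Let $K_n^*$ be the value of $K_n$ for the word $(1,\dots,1)$. It is a Fibonacci number, so $\frac2n\log K_n^*\to\gamma_0$. Keeping only this word in \eqref{Z} gives the first assertion.

As a function of $a_j$ alone, the continuant $K_n$ is a positive multiple of $a_j+\theta$, where
\[
\theta=[a_{j-1},\dots,a_1]+[a_{j+1},\dots,a_n]\in[0,2]
\]
and an empty fraction is $0$. Raising one digit from $1$ to $a$ therefore multiplies $K_n$ by at least $(a+2)/3\ge a^{1/3}$. Hence $K_n\ge K_n^*A_n^{1/3}$. By \eqref{Z}, $P(s)+s\gamma_0\le\log\zeta(2s/3)$ for $s>3/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lyap}]
Proposition \ref{pressure} gives $P''>0$ and $P(\frac12+)=+\infty$. Together with Lemma \ref{endpoint}, this shows that $-P'$ decreases from $+\infty$ to $\gamma_0$ on $(1/2,\infty)$. Its inverse $s=s(\beta)$ is analytic, with $s'<0$ and $s(\lambda_0)=1$. So \eqref{system2} has a unique solution, given by $q=P(s)/\beta$ and
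\begin{equation}\label{legendre}
\tilde t(\beta)=s+\frac{P(s)}\beta=\min_{\sigma>1/2}\Bigl(\sigma+\frac{P(\sigma)}\beta\Bigr).
\end{equation}
In particular $\tilde t$ is analytic and $\tilde t(\lambda_0)=1$. The choice $\sigma=1$ gives $\tilde t\le1$. Lemma \ref{endpoint} gives $\tilde t>0$ and $\tilde t(\gamma_0+)=0$.

By \eqref{length}, $|(T^n)'(x)|=K_n^2(1+r_nT^nx)^2$. Thus $x\in F_\beta$ if and only if $K_n^2=e^{n\beta+o(n)}$. For such $x$ and every $\sigma>1/2$, formula \eqref{gibbs} gives
\[
\mu_{\sigma,0}(I_n(x))=|I_n(x)|^{\sigma+P(\sigma)/\beta}e^{o(n)},\qquad|I_{n+1}(x)|=|I_n(x)|e^{o(n)}.
\]
If $\beta>\gamma_0$, take $\sigma=s(\beta)$. Then $\mu_{\sigma,0}(F_\beta)=1$ by Lemma \ref{lln}, and $\dim F_\beta=\tilde t(\beta)$ by Lemma \ref{dimension}. If $\beta=\gamma_0$, apply Lemma \ref{dimension} (a) and let $\sigma\to\infty$. By Lemma \ref{endpoint}, $\dim F_{\gamma_0}=0$.

Differentiating \eqref{legendre} gives
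\[
\tilde t\,'(\beta)=-P(s(\beta))/\beta^2.
\]
This has the sign of $\lambda_0-\beta$. It tends to $+\infty$ as $\beta\downarrow\gamma_0$, since then $s\to\infty$ and $P(s)\to-\infty$. For $\beta>\lambda_0$ and any $\sigma>1/2$ we have
\[
\frac12<s<\tilde t(\beta)\le\sigma+\frac{P(\sigma)}\beta,\qquad
|\tilde t\,'(\beta)|=\frac{\tilde t(\beta)-s}{\beta}\le\frac1\beta.
\]
Hence $\tilde t(+\infty)=1/2$ and $\tilde t\,'(+\infty)=0$. Finally, $\tilde t\,''(\lambda_0)=s'(\lambda_0)/\lambda_0<0$. Since $\tilde t\,'$ is negative on $(\lambda_0,\infty)$ and tends to $0$ at infinity, $\tilde t\,''$ is positive somewhere on that interval.
\end{proof}

\end{document}
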